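\documentclass[11pt,a4paper]{article}
\usepackage{amsmath,amssymb,amsthm,mathrsfs,enumitem}
\usepackage[margin=27mm]{geometry}
\usepackage[colorlinks]{hyperref}

\numberwithin{equation}{section}
\newtheorem{thm}[equation]{Theorem}
\newtheorem{lemma}[equation]{Lemma}
\newtheorem{prop}[equation]{Proposition}
\theoremstyle{definition}
\newtheorem{rem}[equation]{Remark}
\setlist[enumerate]{label=\textup{(\roman*)},leftmargin=9mm}

\newcommand{\M}{\mathcal M}
\newcommand{\N}{\mathcal N}
\newcommand{\Lang}{\mathscr L}
\newcommand{\Sym}{\operatorname{Sym}}
\newcommand{\Alt}{\operatorname{Alt}}
\newcommand{\supp}{\operatorname{supp}}
\newcommand{\Fc}{F_{\rm comp}}
\newcommand{\Fh}{F_{\rm halt}}
\newcommand{\Fr}{F_{\rm rev}}
\newcommand{\Fu}{F_{\rm union}}

\title{Minimum two-way automata for complements and unions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

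\begin{abstract}
We determine, up to an additive constant, the number of states needed to complement a two-way deterministic finite automaton, to make it halting or reversible, and to form the union of two such automata of equal size. For instance, complementing an $n$-state automaton takes $4n+O(1)$ states in the worst case, where the best previous lower bound was $2n$. The proofs view the behaviours of an automaton as diagrams, and identify pairs of diagrams that it is forced to separate.
\end{abstract}

\tableofcontents

\section{Introduction}\label{sect:intro}

Two-way automata date from the first years of automata theory, when Rabin and Scott \cite{RS} and Shepherdson \cite{Sh} showed that moving the head in both directions does not enlarge the class of recognisable languages. It can, however, greatly reduce the number of states, and the resulting questions about size have proved hard. The best known is the determinisation problem of Sakoda and Sipser \cite{SS}, for which an exponential lower bound over growing alphabets appeared only recently \cite{OAI}.

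Even complementation is not straightforward. A two-way deterministic finite automaton (2DFA) may reject by running forever, so it is not enough to exchange accepting and rejecting states. Sipser \cite{Si1} removed such loops by searching backwards from the accepting configuration. Geffert, Mereghetti and Pighizzini \cite{GMP} carried out this search with $4n$ states for an $n$-state 2DFA, over any alphabet. Kunc and Okhotin \cite{KO}, extending work of Kondacs and Watrous \cite{KW}, obtained a reversible automaton with $4n+O(1)$ states. Halting automata also give the best known construction for the union of two $n$-state 2DFAs. Jir\'askov\'a and Okhotin \cite{JO} placed its cost between $2n-o(n)$ and $5n+O(1)$.

Lower bounds have been much slower to appear. It was asked in \cite{GMP} whether complementation ever needs more than $n$ states. This was answered in October 2026 by Arif \cite{Arif}, who found $n$-state automata over three letters whose complements need exactly $2n$ states. His automata are \emph{direction-determinate}, meaning that each state is entered from one side only, and for such automata $2n$ states always suffice. Writing $\Fc(n)$ for the worst-case cost of complementation, the position was therefore
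\[
2n-O(1)\leq\Fc(n)\leq4n+O(1).
\]
For automata walking on graphs of large degree, the corresponding costs are known up to a constant factor \cite{MO}, but those results do not bear on this gap.

We close the gap by proving that
\begin{equation}\label{eq:main}
\Fc(n)=4n+O(1).
\end{equation}
The same formula holds for making a 2DFA halting or reversible, and the cost of union is $5n+O(1)$. These results are listed in Table~\ref{tab}. As with the upper bounds, no restriction is placed on the alphabet, and our witnesses use alphabets that grow with $n$.

Our method has a parallel in the work of Cirpons, East and Mitchell \cite{CEM} on minimum transformation degrees of diagram monoids. They test an action for faithfulness on a few pairs of diagrams, which generate the minimal congruences. They then show that separating one such pair forces the separation of a large family, and that different families account for disjoint sets of points. We use none of their theorems, but our argument has a loosely similar outline, with the behaviours of a 2DFA as the diagrams.

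There are two kinds of critical pairs in our setting. The first consists of a permutation diagram and its product with a $3$-cycle. Separating these forces the simulating automaton to follow each strand of the diagram (Lemma~\ref{lem:nest}). The second consists of two inputs in which a side branch feeds either an accepting strand or a closed loop. Separating these forces the automaton to explore side branches (Proposition~\ref{prop:thorough}). It follows that each strand is travelled at least twice, and that one of the journeys must double back at almost every step. This accounts for the four states per strand.

The closest earlier argument is Arif's. He also passes to a maximal subgroup in the minimal ideal of the semigroup of behaviours, lets it act on crossing runs, and uses the scarcity of small actions of alternating groups. Section~\ref{sect:actions} contains versions of these steps, with full proofs. The use of a minimal ideal is an algebraic form of Sipser's generic strings \cite{Si2}, and diagram monoids are applied to two-way automata in \cite{OAI} as well. Counting crossing runs cannot give a factor above two. The new ingredients are the traps of Section~\ref{subsect:traps}, their use in Section~\ref{subsect:trib}, and the count of repeated visits in Section~\ref{sect:count}.

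Section~\ref{sect:prelim} fixes notation, and Section~\ref{sect:actions} contains general results on behaviours and group actions. In Section~\ref{sect:main} we state the main result, Theorem~\ref{thm:main}, and establish the structure of any small automaton for our witness languages. Section~\ref{sect:count} turns this structure into the lower bounds.

\begin{table}[ht]
\centering
\renewcommand{\arraystretch}{1.2}
\begin{tabular}{llll}
\hline
Operation & Previous lower bound & Upper bound & Lower bound here\\
\hline
Complement & $2n-O(1)$ \cite{Arif} & $4n+O(1)$ \cite{GMP} & $4n-O(1)$\\
Making halting & $2n-O(1)$ \cite{Arif} & $4n+O(1)$ \cite{GMP} & $4n-O(1)$\\
Making reversible & $2n-O(1)$ \cite{KO,Arif} & $4n+O(1)$ \cite{KO} & $4n-O(1)$\\
Union & $2n-o(n)$ \cite{JO} & $5n+O(1)$ \cite{JO} & $5n-O(1)$\\
\hline
\end{tabular}
\caption{Worst-case numbers of states for operations on $n$-state 2DFAs. The constant terms absorb differences between acceptance conventions.}
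\label{tab}
\end{table}

\section{Preliminaries}\label{sect:prelim}

Here we set out our conventions for automata (Section~\ref{subsect:aut}) and their behaviours (Section~\ref{subsect:beh}), and list the algebraic facts we need (Section~\ref{subsect:alg}).

\subsection{Two-way automata}\label{subsect:aut}

A \emph{2DFA} over a finite alphabet $\Sigma$ has a finite state set $P$, an initial state, a set of accepting states, and a partial transition function
\[
P\times(\Sigma\cup\{\vdash,\dashv\})\to P\times\{-,+\}.
\]
The signs $-$ and $+$ move the head one cell left and right, respectively. On input $w$ the tape holds ${\vdash}w{\dashv}$. The head starts on $\vdash$ and never leaves the tape. The automaton stops and accepts if it reaches $\dashv$ in an accepting state. It rejects if it meets an undefined transition or runs forever. Allowing stationary moves, or accepting at other positions, changes the number of states by at most a constant.

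A \emph{configuration} is a state together with a head position. A 2DFA is \emph{halting} if its computation on every input is finite. Of \emph{reversible} 2DFAs, as defined in \cite{KO}, we need only the property that no configuration has two predecessors.

Let $\Fc(n)$ be the least number such that the complement of every language recognised by an $n$-state 2DFA is recognised by a 2DFA with at most that many states. Define $\Fh(n)$ and $\Fr(n)$ in the same way for equivalent halting and reversible 2DFAs. Define $\Fu(n)$ likewise for the union of two languages, each recognised by an $n$-state 2DFA.

\subsection{Behaviours}\label{subsect:beh}

Fix a 2DFA with state set $P$, and a non-empty word $w$. The \emph{entry} $(p,+)$ places the head on the first letter of $w$ in state $p$, and $(p,-)$ places it on the last letter. The resulting \emph{run} continues until the head leaves $w$. Its \emph{exit} is $(q,+)$ or $(q,-)$ if it leaves in state $q$ to the right or left, respectively, and is undefined if it never leaves. The run \emph{crosses} $w$ if its entry and exit have the same sign.

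The \emph{behaviour} $[w]$ is the partial map from entries to exits \cite{Sh,Bi}. It is a diagram with a copy of $P\times\{-,+\}$ on each side, and $[uv]$ is found by placing $[u]$ next to $[v]$ and following paths. So the behaviours form a finite semigroup, and replacing a factor of the input by one with the same behaviour does not affect acceptance.

Two consequences of determinism will be used often. Runs that share a configuration have the same exit, and a run that has an exit never repeats a configuration.

\subsection{Semigroups and groups}\label{subsect:alg}

If $\varepsilon$ is an idempotent in the minimal ideal of a finite semigroup $S$, then $\varepsilon S\varepsilon$ is a group with identity $\varepsilon$; see for example \cite{Ho}.

Groups act on the right, and $\supp(g)$ is the set of points moved by $g$. A direct check shows that for permutations $g$ and $h$ we have
\begin{equation}\label{eq:comm}
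\supp(g^{-1}h^{-1}gh)\subseteq\Gamma\cup\Gamma g\cup\Gamma h,\qquad\text{where }\Gamma=\supp(g)\cap\supp(h),
\end{equation}
and that this commutator is a $3$-cycle if $|\Gamma|=1$. For $k\geq7$, the group $\Alt(k)$ is simple and all its automorphisms are induced by $\Sym(k)$; see \cite{DM}. We also need the following.

\begin{thm}[Praeger and Saxl \cite{PS}]\label{thm:PS}
A primitive permutation group of degree $d$ that does not contain $\Alt(d)$ has order less than $4^d$.
\end{thm}

\section{Behaviours and actions}\label{sect:actions}

We first describe the behaviours lying under a fixed idempotent (Section~\ref{subsect:wires}). We then analyse small actions of groups that map onto products of symmetric groups (Section~\ref{subsect:groups}).

\subsection{Channels and wirings}\label{subsect:wires}

Fix a 2DFA with state set $P$, and a non-empty word $e$ with $[ee]=[e]$. A \emph{channel} is an exit of a run that crosses $e$. Write $X$ for the set of channels; each has a sign. An \emph{$e$-word} is a word of the form $z=ewe$, where $w$ may be empty.

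An entry that does not cross $e$ has the same exit, if any, on $z$ as on $e$. Now consider an entry that crosses $e$ with exit $\xi$. Its exit on $z$ depends only on $\xi$. To leave $z$, the run must cross one of the outer copies of $e$ outwards, so this exit is either undefined or a channel, which we denote by $\xi\pi_z$. We say that the entry \emph{uses the wire} with \emph{tail} $\xi$ and \emph{head} $\xi\pi_z$.

The partial map $\pi_z$ on $X$ is the \emph{wiring} of $z$, and it determines $[z]$. The wiring of $ee$ is the identity. If a factor $z$ of a longer word is replaced by another $e$-word, then a run is unaffected outside this factor until it uses a wire that has changed.

\begin{lemma}\label{lem:wires}
Let $z$ and $z'$ be $e$-words.
\begin{enumerate}
\item\label{w1} If a run on $zz'$ leaves one factor towards the other along a wire with head $\xi$, then the next wire it uses is the one with tail $\xi$ in the other factor.
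\item\label{w2} If $[z]$ belongs to a group with identity $[e]$, then $\pi_z$ is a permutation of $X$ that preserves signs.
\end{enumerate}
\end{lemma}

\begin{proof}
\ref{w1}. Suppose $\xi$ is positive, the other case being symmetric. Take an entry that crosses $e$ with exit $\xi$, and consider its run on $ee$. After crossing the first copy, it moves back and forth over the junction until it next crosses a copy. Since $[ee]=[e]$, it must cross the second copy, with exit $\xi$. The same moves take place at the junction of $zz'$.

\ref{w2}. Choose $z''$ with $[zz'']=[z''z]=[e]$. If a positive tail had an undefined or negative head in $z$, or if two positive tails had the same head, then this would also be so in $zz''$, whose wiring is the identity. For negative tails use $z''z$.
\end{proof}

Let $G$ be a group of behaviours with identity $[e]$, and let $z$ be an $e$-word with $[z]\in G$. We picture a positive wire with its tail on the left, and a negative wire with its tail on the right. By Lemma~\ref{lem:wires}, sending the left end of each wire to its right end defines a faithful action of $G$ on $X$. Also, for any $e$-word $m$ and any $g\in G$, an $e$-word with behaviour $g^{-1}[m]g$ has wiring
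\begin{equation}\label{eq:conj}
\xi g\mapsto(\xi\pi_m)g.
\end{equation}

For each channel $\xi$, fix once and for all an entry that crosses $e$ with exit $\xi$. The run on $z$ from this entry is the \emph{route} with tail $\xi$. When $[z]\in G$, the routes cross $z$ and have distinct exits. So they are pairwise disjoint and each visits every cell, which gives $|X|\leq|P|$.

\subsection{Actions of groups with symmetric quotients}\label{subsect:groups}

\begin{prop}\label{prop:labels}
Let $k$ be larger than a suitable absolute constant, and let $\Omega$ be a disjoint union of sets $B$ of size $k$. Suppose a group $G$ acts faithfully on a set $X$ with $|X|\leq11k$, and that $\theta:G\to\prod_B\Sym(B)$ is a surjective homomorphism. Then there are pairwise disjoint non-empty sets $Y_x\subseteq X$, for $x\in\Omega$, such that:
\begin{enumerate}
\item\label{l1} $Y_xg=Y_{x\theta(g)}$ for all $x\in\Omega$ and $g\in G$,
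\item\label{l2} every even permutation $\sigma$ of a single set $B$ equals $\theta(g)$ for some $g\in G$ with $\supp(g)\subseteq\bigcup_{x\in\supp(\sigma)}Y_x$.
\end{enumerate}
\end{prop}

\begin{proof}
Fix $B$, and let $A=\Alt(B)$, which is normal in $\theta(G)$. If two normal subgroups of $G$ have image $A$, then so do their commutator and their intersection. Hence there is a least normal subgroup $H$ with $\theta(H)=A$. In the same way, $H$ has a least normal subgroup with image $A$. This is normalised by $G$, so it equals $H$. Since $A$ is simple, every proper normal subgroup of $H$ lies in $\ker(\theta)$.

Let $\xi$ be a point moved by $H$. Choose a system of $d\geq2$ blocks in its $H$-orbit on which $H$ induces a primitive group $\bar H$. The kernel of this action lies in $\ker(\theta)$, so $\bar H$ maps onto $A$. Thus
\[
|\bar H|\geq k!/2>4^{11k}\geq4^d,
\]
and $\bar H$ contains $\Alt(d)$ by Theorem~\ref{thm:PS}. It follows that $d=k$, that $\bar H\to A$ is an isomorphism, and that the stabiliser of a block is mapped to the stabiliser of a point of $B$. So $\theta(H_\xi)$ fixes a point of $B$. It fixes only one, since its index in $A$ is at most $11k<k(k-1)$.

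For $x\in B$, let $Y_x$ be the set of points $\xi$ moved by $H$ for which this fixed point is $x$. Normality of $H$ gives \ref{l1}. In particular, these sets have a common size, which is at most $11$, and is positive because the action is faithful. Now do this for every $B$. A point of $Y_x\cap Y_y$, with $x$ and $y$ from different sets, would have a $G$-orbit of size at least $k^2$ by \ref{l1}. So the $Y_x$ are pairwise disjoint.

For \ref{l2} it suffices to treat $3$-cycles, and by conjugation just one $3$-cycle in each $B$. Choose $g,h\in H$ whose images are $13$-cycles with exactly one moved point $x$ in common. Replace $g$ and $h$ by their $(11!)$th powers. Their images are $13$-cycles with the same supports as before, and each of $g,h$ now fixes pointwise every $Y_y$ that it fixes setwise. So $\supp(g)\cap\supp(h)=Y_x$. By \eqref{eq:comm}, their commutator is as required.
\end{proof}

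We say that the points of $Y_x$ have \emph{label} $x$, and we call an element $g$ as in \ref{l2} a \emph{local lift} of $\sigma$.

\section{Complements and unions}\label{sect:main}

We can now state our main result.

\begin{thm}\label{thm:main}
We have
\[
\Fc(n),\ \Fh(n),\ \Fr(n)=4n+O(1)\qquad\text{and}\qquad\Fu(n)=5n+O(1).
\]
\end{thm}

The upper bounds are recalled in Section~\ref{subsect:upper}. Section~\ref{subsect:witness} defines the witnesses, and reduces the lower bounds to Theorem~\ref{thm:lower}. The proof of that theorem begins in Sections~\ref{subsect:routes}--\ref{subsect:trib} and is completed in Section~\ref{sect:count}.

\subsection{Upper bound}\label{subsect:upper}

Every $n$-state 2DFA is equivalent to a halting 2DFA with $4n+O(1)$ states \cite{GMP}, and to a reversible 2DFA with $4n+O(1)$ states \cite{KO}. The constants do not depend on the alphabet.

A halting 2DFA is complemented by exchanging its outcomes, using one new state to walk to $\dashv$. An infinite computation of a reversible 2DFA must return to the initial configuration. So it can be made halting by using a new copy of the initial state for the first step, and deleting the transition of the old one on $\vdash$. Thus
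\begin{equation}\label{eq:chain}
\Fc(n)\leq\Fh(n)+1\leq\Fr(n)+2\leq4n+O(1).
\end{equation}
For a union, run a halting version of the first automaton, and if it rejects, return to $\vdash$ and run the second. This gives $\Fu(n)\leq5n+O(1)$, as in \cite{JO}.

\subsection{The witnesses}\label{subsect:witness}

Fix a large integer $K$, and let $n=2K+2$. For $k\leq K$ write
\[
R_k=\{r_1,\ldots,r_k\}\qquad\text{and}\qquad L_k=\{l_1,\ldots,l_k\},
\]
and let $Q=R_K\cup L_K\cup\{s,f\}$. Let $\Sigma$ be the set of all partial maps $a:Q\to Q\times\{-,+\}$ with $a(f)=(f,+)$. The 2DFA $\M$ has state set $Q$, and its transition from state $q$ on letter $a$ is $a(q)$. It starts in $s$ and moves right from $\vdash$ in state $s$. It has no other transitions on the endmarkers, and its only accepting state is $f$.

A word over $\Sigma^2$ consists of two words over $\Sigma$, which we call its \emph{tracks}. A word over $\Sigma$ has one track. Define
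\begin{align*}
\Lang_1&=\{w\in\Sigma^*:\M\text{ rejects }w\},\\
\Lang_2&=\{w\in(\Sigma^2)^*:\M\text{ accepts at least one track of }w\}.
\end{align*}
Then $\Lang_2$ is the union of two languages recognised by $n$-state 2DFAs. The four functions in Theorem~\ref{thm:main} are non-decreasing, so by \eqref{eq:chain} it remains to prove the following.

\begin{thm}\label{thm:lower}
Let $\tau\in\{1,2\}$. If $K$ is sufficiently large, then every 2DFA recognising $\Lang_\tau$ has at least $(3+\tau)n-16000$ states.
\end{thm}

From now on we fix $\tau$ and a 2DFA $\N$ recognising $\Lang_\tau$, with state set $P$. We may assume that $|P|\leq5n$. Behaviours, channels, wires and routes will always refer to $\N$.

A letter of $\Sigma$ is \emph{plain} if it sends $s$ to $(s,+)$. The \emph{straight} letter is the plain letter with $r_i\mapsto(r_i,+)$ and $l_i\mapsto(l_i,-)$ for all $i$. Whenever we specify a letter on one track only, the other track holds the straight letter.

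Arguments about the states $l_i$ are obtained from those about the $r_i$ by reflecting the tape. The states $s$ and $f$ continue to move right, which causes no difficulty, since $s$ passes every plain letter and $f$ passes every letter.

\subsection{Lower bound -- strands and routes}\label{subsect:routes}

Let $K-800\leq k\leq K$, so that $|P|\leq11k$. A \emph{$k$-word} is a non-empty word, with plain letters on every track, such that on each track:
\begin{itemize}
\item the runs of $\M$ entering from the left in the states of $R_k$ cross the word, and leave in distinct states of $R_k$,
\item the runs of $\M$ entering from the right in the states of $L_k$ cross the word, and leave in distinct states of $L_k$.
\end{itemize}
These runs are the \emph{strands} of the word. We take a copy of $R_k$ and of $L_k$ for each track, and call these $2\tau$ sets the \emph{banks}. Sending the state at the left end of each strand to the state at its right end gives a permutation $\theta(w)$ of each bank. The $k$-words are closed under concatenation, and $\theta$ is a homomorphism from them onto the product of the symmetric groups of the banks.

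\begin{lemma}\label{lem:theta}
For a $k$-word $w$, the permutation $\theta(w)$ depends only on $[w]$.
\end{lemma}

\begin{proof}
By symmetry, consider $x,y\in R_k$ on some track. Let $a$ and $b$ be straight, except that $a(s)=(x,+)$ and $b(y)=(f,+)$. Then $\M$ accepts this track of $awb$ if and only if $x\theta(w)=y$, and it rejects the other track, if there is one. So the answer of $\N$ on $awb$ determines whether $x\theta(w)=y$.
\end{proof}

Let $S_k$ be the semigroup of behaviours of $k$-words. Choose a $k$-word $e_k$ whose behaviour is an idempotent in the minimal ideal of $S_k$, and put $G_k=[e_k]S_k[e_k]$. Then $G_k$ is a group and $\theta(e_k)=1$, so $\theta$ is still surjective on $G_k$. By Section~\ref{subsect:wires}, $G_k$ acts faithfully on the set of channels of $e_k$, which has size at most $11k$.

Proposition~\ref{prop:labels} now provides sets $Y_x$ of channels. The common size of the $Y_x$, for $x$ in a bank $B$, is the \emph{width} $c_k(B)$. Each width is positive, and the sum of the widths is at most $11$.

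A \emph{block of level $k$} is a $k$-word of the form $e_kwe_k$. The behaviours of these blocks are exactly the elements of $G_k$. We use an element of $G_k$ also as a name for some block with that behaviour, and we write $\iota_k=e_ke_k$. In a block, the wires with left ends in $Y_x$ \emph{follow} the strand with left end $x$, and their routes are the \emph{routes of} this strand.

Let $w=e_kuzve_k$ be a block of level $k$, where $z$ is a block of level $k'>k$. We call $z$ an \emph{inner block} if the strands of $w$ enter $z$ only along strands of $z$. Given three strands of $z$ in one bank, to \emph{rewire} at them is to replace $z$ by $zt$, where $t$ is a local lift of a $3$-cycle on their right ends. This changes only these three strands of $z$ and the wires following them.

\begin{lemma}\label{lem:nest}
Let $z$ be an inner block of level $k'$ in a block $w$ of level $k$, and let $B$ be a bank.
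\begin{enumerate}
\item\label{n1} We have $c_k(B)\leq c_{k'}(B)$.
\item\label{n2} Suppose equality holds, and that a strand $\beta$ of $z$ is part of a strand $\alpha$ of $w$, both in the bank $B$. Then every wire following $\beta$ is used by a route of $\alpha$, and every route of $\alpha$ uses exactly one of these wires.
\end{enumerate}
\end{lemma}

\begin{proof}
Write $c=c_k(B)$ and $c'=c_{k'}(B)$. Let $\alpha_1,\alpha_2,\alpha_3$ be distinct strands of $w$ in $B$. Each $\alpha_i$ crosses $z$ in its own direction, so it contains a strand $\beta_i$ of $z$ in $B$. Rewiring at $\beta_1,\beta_2,\beta_3$ gives a block $w'$ of level $k$ in which the far ends of the $\alpha_i$ are permuted cyclically.

By Proposition~\ref{prop:labels}\ref{l1}, each of the $3c$ routes of the $\alpha_i$ starts from an entry whose exits on $w$ and $w'$ differ. So each of them uses one of the $3c'$ wires following the $\beta_i$. Routes are disjoint, so no wire is used by two of them. This proves \ref{n1}. If $c=c'$, it matches these routes bijectively with these wires.

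For \ref{n2}, take $\alpha_1=\alpha$ and $\beta_1=\beta$, and apply this to two triples of strands of $w$ that have only $\alpha$ in common. A wire following $\beta$ is used by a route from both triples, hence by a route of $\alpha$. The $c$ such wires lie on distinct routes.
\end{proof}

Put $D=40$. Applying part \ref{n1} to $w=e_k\iota_{k'}e_k$ shows that every width is non-decreasing in $k$. The sum of the widths lies between $2$ and $11$. So among the $21$ levels $K-20D,\ldots,K-D,K$, there are three consecutive ones
\begin{equation}\label{eq:levels}
k_0,\qquad k_1=k_0+D,\qquad k_2=k_1+D
\end{equation}
at which each bank has the same width. We fix these levels, and write $c(B)$ for that width. Lemma~\ref{lem:nest}\ref{n2} applies to any two of them.

\subsection{Lower bound -- traps}\label{subsect:traps}

We next show that certain closed loops of $\M$ also trap $\N$. Fix a track. Let $a_\subset$ and $a_\supset$ be straight, except that
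\[
a_\subset(l_i)=(r_i,+)\qquad\text{and}\qquad a_\supset(r_i)=(l_i,-)\qquad\text{for }k_0<i\leq k_1.
\]
For an $e_{k_1}$-word $z$, put
\[
W(z)=e_{k_0}\,a_\subset\,z\,a_\supset\,e_{k_0}.
\]
In this section and the next, the sets $Y_x$ are those of level $k_1$.

\begin{lemma}\label{lem:trap}
There are pairwise disjoint sets of channels $T_i\supseteq Y_{r_i}$, for $k_0<i\leq k_1$, with the following property. A run of $\N$ on $W(\iota_{k_1})$ that leaves the factor $\iota_{k_1}$ with exit in $T_i$ never leaves $W(\iota_{k_1})$, and from then on uses only wires of this factor with tails in $T_i$.
\end{lemma}

\begin{proof}
Call a wire of $z$ an \emph{$R$-wire} if its ends have labels in $R_{k_1}$, on the chosen track. We consider only blocks $z$ that are local lifts of even permutations of this bank. What a run on $W(z)$ does before it first uses an $R$-wire, or between consecutive $R$-wires, is then independent of $z$.

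Call $r_j$ \emph{low} if $j\leq k_0$. Say that $z$ is \emph{open} if $\theta(z)$ is a product of $D$ disjoint $3$-cycles $r_a\mapsto r_i\mapsto r_b\mapsto r_a$, one for each $k_0<i\leq k_1$, with $r_a$ and $r_b$ low. Then $W(z)$ is a block of level $k_0$ with inner block $z$. Its strand starting at $r_a$ crosses $z$ from $r_a$ to $r_i$, returns in state $l_i$, and crosses again from $r_i$ to $r_b$. Each of its other strands in this bank crosses $z$ once. Every strand of $z$ in this bank is part of one of these. So by Lemma~\ref{lem:nest}\ref{n2}, each $R$-wire lies on a route, and each route of the strand starting at $r_a$ uses exactly two $R$-wires, one for each rightward crossing.

Consider a tail $\eta$ with a low label $r_j$, and choose an open $z$ for which $\theta(z)$ fixes $r_j$. The wire with tail $\eta$ is then the only $R$-wire on its route. So $\eta$ is the first tail of an $R$-wire reached from the entry of that route. This does not depend on $z$. Therefore, for \emph{every} open $z$, an $R$-wire whose tail has a low label is the first $R$-wire on its route.

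Now let $\xi\in Y_{r_i}$ with $k_0<i\leq k_1$, and take any open $z$. The wire with head $\xi$ has a tail labelled $r_a$ or $r_b$, so it is the first of the two $R$-wires on its route. The second cannot have a tail with a low label, so its tail lies in $Y_{r_i}$. Thus, a run leaving $z$ with exit $\xi$ stays inside $W(z)$ until it next uses an $R$-wire, and the tail of that wire lies in $Y_{r_i}$. This too is independent of $z$.

For $z=\iota_{k_1}$, the head of that wire is again in $Y_{r_i}$, so the run continues forever. Let $T_i$ be the set of tails of all wires used by such runs, together with $Y_{r_i}$. After an exit in $T_i$, the next $R$-wire used has label $r_i$. So the sets $T_i$ are disjoint.
\end{proof}

\subsection{Lower bound -- tributaries}\label{subsect:trib}

Let $z$ be an inner block of level $k_2$ in a block $w$ of level $k_1$. A strand $\beta$ of $z$ is a \emph{tributary} of a strand $\alpha$ of $w$ if:
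\begin{itemize}
\item $\beta$ is not part of any strand of $w$, and
\item the run of $\M$ that continues from the end of $\beta$ reaches a configuration of $\alpha$ without re-entering $z$.
\end{itemize}
The tributary is \emph{explored} if some route of $\alpha$ uses a wire following $\beta$. We call a track \emph{thorough} if all tributaries on it are explored, for all such $w$ and $z$.

\begin{lemma}\label{lem:snare}
If a track is not thorough, then there are words $u_0,u_1,u_2$, with plain letters on any other track, such that:
\begin{enumerate}
\item\label{s1} on the given track, the run of $\M$ entering from the left in state $s$ crosses $u_0$ and leaves in state $f$, but never leaves $u_1$ or $u_2$,
\item\label{s2} every entry of $\N$ either has the same exit (possibly undefined) on all three words, or has undefined exit on $u_1$ or on $u_2$.
\end{enumerate}
\end{lemma}

\begin{proof}
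Let $\beta$ be an unexplored tributary of $\alpha$, with $w$ and $z$ as above. By Lemma~\ref{lem:wires}\ref{w1}, appending a block with behaviour $[w]^{-1}$ to $w$ does not change which wires of $z$ are used by the routes of $\alpha$. So we may assume that $[w]=[e_{k_1}]$. Each strand of $w$ then has equal ends, and we name it by this state. Let $\alpha$ be the strand $x$. By symmetry we may assume $x\in R_{k_1}$.

Choose two strands $y,y'\neq x$ of $w$ in the bank of $\beta$. They contain strands $\gamma,\gamma'$ of $z$ in this bank. Rewire at $\beta,\gamma,\gamma'$ so that the start of $\gamma$ is joined to the end of $\beta$, and call the resulting word $m$. The routes of $\alpha$ use none of the changed wires: those following $\beta$ by assumption, and the others by Lemma~\ref{lem:nest}\ref{n2}. At most $33$ wires have changed, and each was used by at most one route. So $m$ has the following properties.
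\begin{itemize}
\item The strands of $w$ other than $y$ and $y'$ still cross $m$ with equal ends. The run of $\M$ that starts as the strand $y$ now leaves $m$ to the right in state $x$.
\item The wiring $\pi_m$ is the identity outside a set $Z$ of at most $33$ channels, and $Z\cap Y_x=\varnothing$.
\end{itemize}
Replacing $m$ by $g^{-1}mg$ for a suitable $g\in G_{k_1}$, and using \eqref{eq:conj}, we may also assume that $x=r_1$ and that $y$ and $y'$ have subscripts at most $k_0$.

Since $D\geq35$, two of the sets from Lemma~\ref{lem:trap}, say $T_i$ and $T_j$, are disjoint from $Z$. Let $t\in G_{k_1}$ be a local lift of the $3$-cycle $(r_1,r_i,r_j)$, and put $m_h=t^{-h}mt^h$ for $h=0,1,2$. Since $t$ fixes $Z$ pointwise, \eqref{eq:conj} shows that the wiring of $m_h$ is the identity outside $Z$, and sends $\zeta\in Z$ to $(\zeta\pi_m)t^h$.

Let $u_h=a\,W(m_h)\,b$. Here $a$ and $b$ are straight, except that $b(r_1)=(f,+)$, and that $a(s)=(y,+)$ if $y\in R_{k_0}$, while $b(s)=(y,-)$ if $y\in L_{k_0}$. The run of $\M$ from $s$ is sent into $m_h$ in state $y$. It leaves $m_h$ to the right in state $r_1$, $r_i$ or $r_j$, for $h=0,1,2$ respectively. In the first case it reaches $b$ and changes to $f$. In the other two it circulates forever between $a_\supset$ and $a_\subset$. This proves \ref{s1}.

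Now fix an entry of $\N$. Its runs on the three words agree outside $m_h$ until they first use a wire with tail $\zeta\in Z$ such that
\[
\zeta\pi_m\in Y_{r_1}\cup Y_{r_i}\cup Y_{r_j}.
\]
If this never happens, the three exits are the same. Otherwise, the head $(\zeta\pi_m)t^h$ lies in $Y_{r_1}$ for only one value of $h$. So for some $h\in\{1,2\}$ it lies in $T_i\cup T_j$. The wiring of $m_h$ is the identity on $T_i\cup T_j$, so by Lemma~\ref{lem:trap} the run never leaves $u_h$. This proves \ref{s2}.
\end{proof}

The next result is the only place where we need more about $\Lang_\tau$ than Lemma~\ref{lem:theta}.

\begin{prop}\label{prop:thorough}
Some track is thorough.
\end{prop}

\begin{proof}
Suppose not, and first let $\tau=1$. With the words of Lemma~\ref{lem:snare}, $\N$ must accept $u_1$ and $u_2$ and reject $u_0$. So its three computations, which agree at first, must at some point enter the input by an entry whose exits are not all equal. At the first such entry, the computation on $u_1$ or on $u_2$ fails to leave the input, and therefore rejects. This is a contradiction.

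Now let $\tau=2$, and take words $u_h$ for the first track and $v_{h'}$ for the second. Then $\N$ accepts $u_hv_{h'}$ if and only if $h=0$ or $h'=0$. The nine computations agree outside the two factors until they first enter one factor by an entry whose exits are not all equal, and this must happen. If that factor is the first, then the exit is undefined on $u_h$ for some $h\neq0$, and $\N$ rejects $u_hv_0$. If it is the second, then $\N$ rejects $u_0v_{h'}$ for some $h'\neq0$. Both are contradictions.
\end{proof}

\begin{lemma}\label{lem:two}
Both banks of a thorough track have width at least $2$.
\end{lemma}

\begin{proof}
By symmetry, suppose the bank $R$ has width $1$. Write $k=k_2$. Let $a$ be straight except that $a(r_k)=(r_1,+)$, and consider the block $e_{k_1}zae_{k_1}$ with $z=\iota_k$. The strand $r_k$ of $z$ is a tributary of the strand $r_1$. By thoroughness and Lemma~\ref{lem:nest}\ref{n2}, the unique route $\rho$ of the strand $r_1$ uses the wires of $z$ labelled $r_1$ and $r_k$, and not those labelled $r_2$ or $r_3$. The two wires it uses have the same sign, as $G_k$ is transitive on the channels with labels in $R_k$.

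Now replace $z$ by a local lift of $(r_1,r_k)(r_2,r_3)$. The word is still a block of level $k_1$, and it still has a strand from $r_1$ to $r_1$. Of the two strands of $z$ joining $r_1$ and $r_k$, one is part of this strand and the other is a tributary of it. So the route of this strand must use the wires following both.

But these two wires come from the previous two by exchanging their heads. The new route agrees with $\rho$ as far as the first of the two tails, passes to the head of the second wire of $\rho$, and then agrees with $\rho$ to the end. So it uses only one of the two wires, a contradiction.
\end{proof}

\section{Combinatorics: counting the states}\label{sect:count}

We now fix a thorough track, and write $k=k_2$ and $Q_k=R_k\cup L_k$. We will show that on a random word almost every strand on this track occupies four states of $\N$ per cell. The words are defined in Section~\ref{subsect:frames}, the separation lemma is proved in Section~\ref{subsect:sep}, and the count is made in Section~\ref{subsect:final}.

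\subsection{Frames}\label{subsect:frames}

A \emph{frame} is a permutation $\phi$ of $Q_k$, written on the left. It assigns a state $\phi(x)$ to each strand $x$. Given a sequence $\Phi=(\phi_1,\ldots,\phi_h)$ of frames, let $\phi_i$ be the identity for $i\leq0$ and for $i>h$. Define plain letters $a_0,\ldots,a_{h+1}$ by
\[
a_i(\phi_i(r))=(\phi_{i+1}(r),+)\quad\text{for }r\in R_k,\qquad a_i(\phi_i(l))=(\phi_{i-1}(l),-)\quad\text{for }l\in L_k,
\]
leaving them undefined on the remaining states other than $s$ and $f$. Then
\[
w(\Phi)=e_{k_1}\,\iota_k\,a_0\cdots a_{h+1}\,\iota_k\,e_{k_1}
\]
is a block of level $k_1$ with $\theta(w(\Phi))=1$, and both copies of $\iota_k$ are inner blocks. We again name each strand by its ends. \emph{Cell $i$} is the cell holding $a_i$.

For a strand $x$ of $w(\Phi)$, on either track, let $\nu_x(i)$ be the number of states $p\in P$ such that $\N$, started in state $p$ on cell $i$, leaves $w(\Phi)$ with an exit in $Y_x$. Here $Y_x$ is taken at level $k_1$. The sets $Y_x$ are disjoint, so
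\begin{equation}\label{eq:nu}
\sum_x\nu_x(i)\leq|P|\qquad\text{for every }i.
\end{equation}
Also, $\nu_x(i)$ is at least the total number of visits to cell $i$ made by the routes of $x$.

We give the remaining definitions for a strand $x\in R_{k_1}$ on the thorough track. Those for $L_{k_1}$ are obtained by reflection.

Call $x$ \emph{exceptional} if one of its routes uses a wire with labels in $L_k$ in either copy of $\iota_k$. By Lemma~\ref{lem:nest}\ref{n2}, the wires with labels in $L_{k_1}$ are used by routes of other strands. Only $2Dc(L)$ wires remain, and each is used by at most one route. So the two banks together contain at most $22D$ exceptional strands.

For $1\leq i\leq h$, let \emph{gap $i$} be the boundary between cells $i$ and $i+1$. Call $x$ \emph{quiet} at gap $i$ if it is not exceptional and each of its routes crosses this gap exactly once. Its \emph{signature} is then the set of $c(R)$ signed states in which these crossings are made. Finally, call $x$ \emph{light} at gap $i$ if it is quiet there, $c(R)\leq3$ and $\nu_x(i+1)\leq5$.

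\subsection{Separating frames}\label{subsect:sep}

Throughout this section we fix $i$ with $1\leq i\leq h$, and all frames other than $\phi=\phi_i$. The terms quiet, light and signature refer to gap $i$. Note that the part of $w(\Phi)$ to the right of the gap depends only on the restriction of $\phi$ to $L_k$.

\begin{lemma}\label{lem:sep}
Let $\phi$ and $\phi'$ be frames with $|\phi'(L_k)\setminus\phi(L_k)|\leq8$. Suppose $x\in R_{k_1}$ is quiet for $\phi$ with signature $\sigma$, and $x'\in R_{k_1}$ is quiet for $\phi'$ with signature $\sigma'$.
\begin{enumerate}
\item\label{p1} If $x\neq x'$, then $\sigma\cap\sigma'=\varnothing$.
\item\label{p2} If $x=x'$ and $\phi(x)\in\phi'(L_k)$, then $\sigma\neq\sigma'$.
\end{enumerate}
\end{lemma}

\begin{proof}
Let $v=a_0\cdots a_ia'_{i+1}\cdots a'_{h+1}$, where the first part is defined using $\phi$ and the second using $\phi'$. Each $r\in R_k$ still crosses $v$ and leaves in state $r$. The run of $\M$ entering from the right in state $l\in L_k$ reaches cell $i$ in state $\phi'(l)$. If this state equals $\phi(r)$ with $r\in R_k$, the run turns round and joins the run of $r$. This happens for at most $8$ states $l$. The remaining runs cross $v$ and leave in distinct states of $L_k$.

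Since $k-k_1=D\geq10$, we can therefore choose local lifts $g,g'\in G_k$ of even permutations of $L_k$ such that
\[
w^*=e_{k_1}\,g\,v\,g'\,e_{k_1}
\]
is a block of level $k_1$, with inner blocks $g$ and $g'$. Indeed, $g'$ leads $L_{k_1}$ to $k_1$ states whose runs cross $v$, and $g$ leads the exits of these runs back to $L_{k_1}$. The permutation $\theta(w^*)$ fixes $R_{k_1}$ pointwise.

The gap cuts each route of $x$ for $\phi$, and each route of $x'$ for $\phi'$, into a left half and a right half. These routes use no wires with labels in $L_k$. So the left halves for $x$ and the right halves for $x'$ are also pieces of runs on $w^*$, where they again use no such wires.

\ref{p1}. If $\sigma$ and $\sigma'$ have a common member, then a left half and a right half join to form a route on $w^*$. The corresponding wire of $w^*$ has left end in $Y_x$ and right end in $Y_{x'}$. So $x=x'$.

\ref{p2}. Suppose $\sigma=\sigma'$. Then all routes of the strand $x$ of $w^*$ are formed in this way, so none of them uses a wire of $g'$ with labels in $L_k$. Write $\phi(x)=\phi'(l)$. The strand of $g'$ with left end $l$ is a tributary of $x$, and it is not explored. This contradicts thoroughness.
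\end{proof}

\begin{lemma}\label{lem:light}
If $\phi$ is a uniformly random frame, then the expected number of light strands in $R_{k_1}$ is at most $500$.
\end{lemma}

\begin{proof}
We may assume that $c(R)\leq3$. For each $k$-subset $A$ of $Q_k$, choose a bijection $\psi_A:L_k\to A$ that maximises the expected number of light strands, given that $\phi$ extends $\psi_A$. It suffices to bound the average of these conditional expectations over $A$.

Fix $x$ and $A$, and suppose $x$ is light for some frame extending $\psi_A$. The negative members of its signature are determined by the word to the right of the gap, and so by $\psi_A$. The positive members are states in which $\N$, started on cell $i+1$, reaches an exit in $Y_x$ without crossing the gap. The set of such states is also determined by $\psi_A$, and it has size at most $5$ by lightness. The number of positive members is fixed. So at most $\binom52=10$ signatures occur as $\phi$ ranges over the frames that extend $\psi_A$ and make $x$ light.

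For each of these signatures, collect the values $\phi(x)$ taken by those frames that produce it. Let $B_x(A)\subseteq Q_k\setminus A$ be a largest of the resulting sets, let $b_x(A)$ be its size, and let $\sigma_x(A)$ be its signature. If $x$ is never light, let $B_x(A)$ and $\sigma_x(A)$ be empty. Given $\psi_A$, the state $\phi(x)$ is uniform on $Q_k\setminus A$, so
\begin{equation}\label{eq:prob}
\Pr[\,x\text{ is light}\mid\phi\text{ extends }\psi_A\,]\leq10\,b_x(A)/k.
\end{equation}

Next define
\[
O_x(A)=\bigcup_{|A'\setminus A|\leq4}\sigma_x(A')\qquad\text{and}\qquad o_x(A)=|O_x(A)|,
\]
where $A'$ ranges over $k$-subsets of $Q_k$. Any two such sets $A',A''$ satisfy $|A'\setminus A''|\leq8$. So by Lemma~\ref{lem:sep}\ref{p1}, the sets $O_x(A)$ for different $x$ are disjoint subsets of $P\times\{-,+\}$, and
\begin{equation}\label{eq:own}
\sum_xo_x(A)\leq2|P|\leq22k.
\end{equation}

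Now fix $x$ and a $(k+4)$-subset $U$ of $Q_k$. Let $\mathcal A_U$ be the family of $k$-subsets $A$ of $U$ for which $U\setminus A\subseteq B_x(A)$. If $A$ and $A'$ are distinct members of $\mathcal A_U$, then $A'$ meets $B_x(A)$, so $\sigma_x(A)\neq\sigma_x(A')$ by Lemma~\ref{lem:sep}\ref{p2}. For any one $A\in\mathcal A_U$, all these signatures are $c(R)$-subsets of $O_x(A)$. Hence $|\mathcal A_U|\leq o_x(A)^3$ for every $A\in\mathcal A_U$, and so
\[
\sum_{A\in\mathcal A_U}o_x(A)^{-3}\leq1.
\]
Summing over $U$, and reading terms with $b_x(A)=0$ as zero, we obtain
\begin{equation}\label{eq:double}
\sum_A\binom{b_x(A)}4o_x(A)^{-3}\leq\binom{2k}{k+4}\leq\binom{2k}k.
\end{equation}

For positive integers $b$ and $o$ we have $b\leq o+3+24\binom b4o^{-3}$, because $b>o+3$ implies $b(b-1)(b-2)(b-3)\geq bo^3$. By \eqref{eq:double}, the average of $b_x(A)$ over $A$ therefore exceeds that of $o_x(A)$ by at most $27$. By \eqref{eq:own}, the average of $\sum_xb_x(A)$ is at most $49k$. The result now follows from \eqref{eq:prob}.
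\end{proof}

\subsection{The final count}\label{subsect:final}

We can now prove Theorem~\ref{thm:lower}, and with it Theorem~\ref{thm:main}.

\begin{proof}[Proof of Theorem~\ref{thm:lower}]
Let $h\geq2$. For a strand $x$ on the thorough track, let $\lambda_x$ be the number of gaps at which it is light. Choose the $h$ frames independently and uniformly. By Lemma~\ref{lem:light} and its reflection, some $\Phi$ satisfies
\begin{equation}\label{eq:lambda}
\sum_x\lambda_x\leq1000h.
\end{equation}
Fix this $\Phi$. We claim that every non-exceptional strand $x$ on the thorough track satisfies
\begin{equation}\label{eq:four}
\sum_{i=0}^{h+1}\nu_x(i)\geq4(h+2)-6-4\lambda_x.
\end{equation}

By symmetry we may assume that $x\in R_{k_1}$. By Lemma~\ref{lem:two}, $x$ has $c=c(R)\geq2$ routes, so $\nu_x(i)\geq2$ for all $i$. Each route crosses each gap an odd number of times. So if $x$ is not quiet at a gap, its routes cross that gap at least $c+2\geq4$ times in total.

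Let $2\leq i\leq h$. Each visit to cell $i$ begins and ends with a crossing of gap $i-1$ or gap $i$, so the number of visits is half the total number of crossings of these gaps. Thus, if $\nu_x(i)\leq3$, then $c\leq3$ and $x$ is quiet at one of the two gaps. If it is quiet at gap $i-1$, then it is light there. If it is quiet at gap $i$, then either it is light there or $\nu_x(i+1)\geq6$.

Each term on the left of \eqref{eq:four} falls short of $4$ by at most $2$. A shortfall at cell $i$ is cancelled by the next term if $\nu_x(i+1)\geq6$. Every other shortfall occurs at one of the cells $0$, $1$ and $h+1$, or at one of the at most $2\lambda_x$ cells next to a gap where $x$ is light. This proves \eqref{eq:four}.

The thorough track has at least $2k_1-22D$ non-exceptional strands. If $\tau=2$, the other track has $2k_1$ strands, each with $\nu_x(i)\geq1$ for all $i$. Combining \eqref{eq:nu}, \eqref{eq:lambda} and \eqref{eq:four} gives
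\[
(h+2)|P|\geq(2k_1-22D)(4h+2)-4000h+(\tau-1)(h+2)\cdot2k_1.
\]
Dividing by $h+2$ and letting $h\to\infty$, we find that
\[
|P|\geq(3+\tau)\cdot2k_1-88D-4000.
\]
Finally, $D=40$ and $2k_1\geq2(K-19D)=n-1522$, so $|P|\geq(3+\tau)n-16000$.
\end{proof}

\begin{rem}
We have not tried to optimise the additive constant. Lemma~\ref{lem:light} needs letters for all frames, so the argument does not determine the costs over a fixed alphabet. There the factor for complementation, over three or more letters, is known only to lie between $2$ and $4$. We have also not treated unions of automata of different sizes.
\end{rem}

\end{document}
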